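\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A multiplier proof of the resolvent bound for $L^\infty$ potentials]{A multiplier proof of the semiclassical resolvent bound for compactly supported $L^\infty$ potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real, bounded, compactly supported potential on $\R^n$, $n \ge 1$, the weighted semiclassical resolvent at positive energy has norm at most $e^{Ch^{-4/3}\log(h^{-1})}$. We derive this theorem of Shapiro, found independently for the cutoff resolvent by Klopp and Vogel, from one virial identity. A single explicit smooth vector field supplies both the multiplier and the Carleman weight. The computation is done on all of $\R^n$ at once and is the same in every dimension.
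\end{abstract}

\maketitle

\section{Introduction}

Fix $n \ge 1$ and a real-valued $V \in L^\infty(\R^n)$ with compact support. The semiclassical Schr\"odinger operator
\begin{equation*}
P = P(h) := -h^2\Delta + V, \qquad h > 0,
\end{equation*}
is self-adjoint on $L^2 = L^2(\R^n)$ with domain $H^2 = H^2(\R^n)$. Write $\jb{x} := (1+|x|^2)^{1/2}$. The purpose of this note is to give a short, self-contained proof of the following result of Shapiro \cite{sh20}.

\begin{theorem*}
Let $s > 1/2$ and $0 < E_{\min} \le E_{\max} < \infty$. There are constants $C, h_0 > 0$ such that
\begin{equation} \label{main}
\left\| \jb{x}^{-s} (P(h) - E - i\varepsilon)^{-1} \jb{x}^{-s} \right\|_{L^2 \to H^2} \le e^{Ch^{-4/3}\log(h^{-1})}
\end{equation}
whenever $E \in [E_{\min}, E_{\max}]$, $0 < \varepsilon < 1$ and $0 < h \le h_0$.
\end{theorem*}

In \cite{sh20} the bound is stated with the weight $(1+|x|)^{-s}$ and proved in the form \eqref{main}. We compare the two weights at the end of Section \ref{theorem section}.

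When $V$ has some regularity, the better bound $e^{C/h}$ holds. It is due to Burq \cite{bu98, bu02} for smooth perturbations, and to Datchev \cite{da14} and Shapiro \cite{sh16} for Lipschitz potentials. For $L^\infty$ potentials, Klopp and Vogel \cite{klvo19} obtained the analogue of \eqref{main} for the cutoff resolvent, independently of \cite{sh20}. Compact support was later relaxed to decay at infinity by Vodev \cite{vo19, vo20}, Galkowski and Shapiro \cite{gash20}, and Shapiro \cite{sh23}. We do not pursue those extensions here.

The proofs in \cite{sh20, vo19, gash20, sh23} use the spherical energy method of Cardoso and Vodev \cite{cavo02}. One passes to polar coordinates, constructs a phase and a second weight piecewise, and checks a differential inequality for the pair on each range of $|x|$. The shortest earlier proof known to us is Vodev's \cite{vo19}, where an explicit phase replaces the Riccati equation of \cite{sh20}. It treats $n \ge 3$, using the sign of the term $(n-1)(n-3)/(4|x|^2)$ that polar coordinates create. The proofs that include $n = 2$ glue two estimates together. The additional one is a local Carleman estimate in \cite{klvo19, vo20}, a translate of the first estimate in \cite{sh20}, and Obovu's Mellin transform estimate \cite{ob23} in \cite{sh23}.

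Our proof needs no polar coordinates, no piecewise construction and no gluing. It rests on the following inequality at real energy. The assumption on the support can always be arranged by a translation.

\begin{lemma}[Carleman estimate] \label{Carleman lemma}
Suppose that $1/2 < s \le 1$ and $\supp V \subseteq \{1 \le |x| \le R\}$. There are $C > 0$ and $h_0 \in (0,1/2]$ such that
\begin{equation} \label{Carleman}
\int \jb{x}^{-2s}|u|^2 \le e^{Ch^{-4/3}\log(h^{-1})} \int |(P-E)u| \, \big(|u| + |\nabla u|\big)
\end{equation}
whenever $u \in H^2$, $E \in [E_{\min}, E_{\max}]$ and $0 < h \le h_0$.
\end{lemma}

To prove it we use a smooth radial vector field $X$ that is close to $x$ for $|x| \ll h^{-1}$ and has length $O(h^{-1})$ everywhere. The multiplier $M$ is $X \cdot \nabla$ plus a function, and the Carleman weight is $\jb{X}^\tau$. The first order part of the conjugated operator is then a positive multiple of $M$, so it contributes a square. Completing this square costs about $h^{-4}V^2/\tau$, while the weight produces a gain of order $\tau^2$ on $\supp V$. This leads to $\tau \sim h^{-4/3}$, and the logarithm comes from $\jb{X}^\tau \le (C/h)^\tau$. Since \eqref{Carleman} holds on all of $H^2$, it applies directly to the resolvent, and $\varepsilon$ never enters the weighted computation.

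Several ingredients are borrowed. Bounded radial multipliers like $M$ go back to Morawetz \cite{mo68} and Lavine \cite{la73}. Extracting a square from a conjugated virial identity is the method of Froese, Herbst, and M.~and T.~Hoffmann-Ostenhof \cite{fhhh82, frhe82} for excluding positive eigenvalues, and the spherical energy computation is a close relative of it. The balance $\tau^3 \sim h^{-4}$ is that of \cite{sh20, klvo19}, and it already underlies Meshkov's theorem \cite{me92}. An explicit logarithmic phase whose second derivative is treated as an error appears in \cite{vo19}. What we add is the choice of the weight as a power of $\jb{X}$, for the same smooth field $X$ that defines the multiplier. This reduces the Theorem to one pointwise inequality, \eqref{Q bound}.

Section \ref{weight section} defines the multiplier and the weight. Lemma \ref{Carleman lemma} is proved in Section \ref{Carleman section}, and the Theorem in Section \ref{theorem section}.

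\section{Notation and construction of the multiplier and weight} \label{weight section}

Integrals without limits are over $\R^n$, and $\|\cdot\|$ is the $L^2$ norm. A prime on a radial function denotes its derivative in $r = |x|$. The letter $C$ stands for positive constants that depend only on $n$, $s$, $R$, $\|V\|_\infty$, $E_{\min}$ and $E_{\max}$. In this section and the next, $1/2 < s \le 1$ and $0 < h \le 1/2$.

Define
\begin{equation*}
\gamma(x) := \jb{hx}^{-2s}, \qquad b(x) := \int_0^1 \gamma(tx)\,dt, \qquad X(x) := b(x)\,x.
\end{equation*}
These are smooth on $\R^n$. The length of $X$ is
\begin{equation*}
w := |X| = rb = \int_0^r \jb{ht}^{-2s}\,dt, \qquad \text{so that} \qquad w' = \gamma, \qquad X \cdot \nabla = w\,\partial_r.
\end{equation*}
The multiplier is
\begin{equation*}
M := X \cdot \nabla + c, \qquad c := \tfrac12 \dive X - \gamma.
\end{equation*}

\begin{lemma} \label{field lemma}
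The Jacobian matrix $DX$ is symmetric, and
\begin{equation} \label{field bounds}
w \le Ch^{-1}, \qquad |\gamma'| \le h\gamma, \qquad DX \ge \gamma I, \qquad |c| \le C, \qquad |\Delta c| \le C\gamma.
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from $w \le h^{-1}\int_0^\infty \jb{t}^{-2s}dt$ and $|\gamma'|/\gamma = 2sh^2r/(1+h^2r^2)$.

The matrix $DX = bI + r^{-1}b'\,xx^{T}$ has the eigenvalue $(rb)' = \gamma$ in the direction of $x$, and the eigenvalue $b$ on $x^\perp$. As $\gamma$ decreases with $r$, we have $\gamma \le b \le 1$. Hence $DX \ge \gamma I$, and $c = ((n-1)b - \gamma)/2$ is bounded.

Direct differentiation gives $|\Delta\gamma| \le C\gamma$. For $0 < t \le 1$ we have $\jb{thx} \ge t\jb{hx}$, so $t^2\gamma(tx) \le \gamma(x)$ because $s \le 1$. Therefore $|\Delta b(x)| \le C\int_0^1 t^2\gamma(tx)\,dt \le C\gamma(x)$, and the last bound follows.
\end{proof}

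For a parameter $\tau \ge 1$, the Carleman weight is $e^\varphi := \jb{X}^\tau = (1+w^2)^{\tau/2}$. It is smooth, and since $w' = \gamma$,
\begin{equation} \label{g}
\nabla\varphi = gX, \qquad g := \frac{\tau\gamma}{1+w^2}, \qquad 0 < g \le \tau\gamma.
\end{equation}
Derivatives of $g$ will occur only through the function
\begin{equation} \label{beta}
\beta := 2\gamma + \frac{wg'}{g} = \frac{2\gamma}{1+w^2} + \frac{w\gamma'}{\gamma}.
\end{equation}
The first two bounds in \eqref{field bounds} give
\begin{equation} \label{beta bounds}
|\beta| \le C, \qquad \beta \ge \frac{2\gamma}{1+w^2} - hw.
\end{equation}

\section{Proof of the Carleman estimate} \label{Carleman section}

We begin with the virial identity. The function $c$ was chosen so that the gradient terms in it can be dropped.

\begin{lemma} \label{virial lemma}
If $q \in C^\infty(\R^n)$ is real-valued and $v \in C_0^\infty(\R^n)$, then
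\begin{equation*}
\real \int (-\Delta v - qv)\,\overline{Mv} \ge \int \Big(\gamma q + \tfrac12 X\cdot\nabla q - \tfrac12\Delta c\Big)|v|^2.
\end{equation*}
\end{lemma}

\begin{proof}
Integrate by parts and use $c - \frac12\dive X = -\gamma$:
\begin{align*}
-\real\int \Delta v\,\overline{Mv}
&= \int \Big( DX\,\nabla v\cdot\nabla\bar v + \tfrac12 X\cdot\nabla|\nabla v|^2 + c|\nabla v|^2 + \tfrac12\nabla c\cdot\nabla|v|^2 \Big) \\
&= \int \Big( (DX - \gamma I)\nabla v\cdot\nabla\bar v - \tfrac12(\Delta c)|v|^2 \Big), \\
-\real\int qv\,\overline{Mv}
&= \int \Big(\tfrac12\dive(qX) - cq\Big)|v|^2 = \int\Big(\gamma q + \tfrac12 X\cdot\nabla q\Big)|v|^2.
\end{align*}
Now add the two identities and recall that $DX \ge \gamma I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Carleman lemma}]
Both sides of \eqref{Carleman} are continuous on $H^2$, so we may take $u \in C_0^\infty(\R^n)$. Put $v := e^\varphi u$. By \eqref{g} and \eqref{beta}, $\Delta\varphi = g\dive X + wg' = 2gc + g\beta$. Hence
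\begin{equation*}
\begin{split}
L := h^{-2}e^{\varphi}(P-E)e^{-\varphi}
&= -\Delta - |\nabla\varphi|^2 + 2\nabla\varphi\cdot\nabla + \Delta\varphi + h^{-2}(V - E) \\
&= (-\Delta - q) + \big(2gM + g\beta + h^{-2}V\big),
\end{split}
\end{equation*}
where $q := h^{-2}E + g^2w^2$.

We pair $Lv$ with $Mv$. Lemma \ref{virial lemma} applies to the first bracket, and
\begin{equation*}
\gamma q + \tfrac12 wq' = h^{-2}E\gamma + g^2w^2\beta.
\end{equation*}
For the second bracket, we use $g|Mv|^2 + \real(av\overline{Mv}) \ge -a^2|v|^2/(4g)$, once with $a = g\beta$ and once with $a = h^{-2}V$. The result is
\begin{equation} \label{Q}
\real\int Lv\,\overline{Mv} \ge \int Q|v|^2, \qquad
Q := \frac{E\gamma}{h^2} + g^2w^2\beta - \frac{\Delta c}{2} - \frac{g\beta^2}{4} - \frac{V^2}{4h^4g}.
\end{equation}

By \eqref{field bounds}, \eqref{g} and \eqref{beta bounds}, we have $|\Delta c| + g\beta^2 \le C\tau\gamma$ and $g^2w^3 \le \tau^2\gamma$. Inserting the lower bound for $\beta$ from \eqref{beta bounds}, we get
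\begin{equation} \label{Q bound}
Q \ge \gamma\left(\frac{E_{\min}}{h^2} - h\tau^2 - C\tau\right) + \frac1g\left(\frac{2\tau^3\gamma^4w^2}{(1+w^2)^4} - \frac{V^2}{4h^4}\right).
\end{equation}
Now fix
\begin{equation*}
\tau := Ah^{-4/3}, \qquad A^3 := 1 + (1+R^2)^8\|V\|_\infty^2.
\end{equation*}
On $\supp V$ we have $\gamma \ge (1+R^2)^{-1}$ and $1/2 \le w \le R$, so there $2\gamma^4w^2(1+w^2)^{-4} \ge \frac12(1+R^2)^{-8}$. The second bracket in \eqref{Q bound} is therefore nonnegative almost everywhere on $\R^n$. The first equals $E_{\min}h^{-2} - A^2h^{-5/3} - CAh^{-4/3}$, which is at least $1$ for $h \le h_0$ if $h_0$ is small enough. Thus $Q \ge \gamma \ge \jb{x}^{-2s}$.

To return to $u$, note that $|u| \le |v|$, that $Lv = h^{-2}e^\varphi(P-E)u$, and, since $gw^2 \le \tau$, that
\begin{equation*}
|Mv| = e^\varphi\big|X\cdot\nabla u + (c + gw^2)u\big| \le Ch^{-4/3}e^\varphi\big(|u| + |\nabla u|\big).
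\end{equation*}
So \eqref{Q} gives \eqref{Carleman} with the constant
\begin{equation*}
Ch^{-10/3}\sup e^{2\varphi} \le Ch^{-10/3}(C/h)^{2\tau} \le e^{Ch^{-4/3}\log(h^{-1})}. \qedhere
\end{equation*}
\end{proof}

\section{Proof of the theorem} \label{theorem section}

Only standard unweighted energy and elliptic estimates remain.

\begin{proof}[Proof of the Theorem]
Multiplication by $\jb{x}^{-\sigma}$, $\sigma \ge 0$, or by $\jb{x-x_0}^s\jb{x}^{-s}$, $x_0 \in \R^n$, is bounded on both $L^2$ and $H^2$. We may therefore decrease $s$ and move the origin so that the hypotheses of Lemma \ref{Carleman lemma} hold. Let $K = e^{Ch^{-4/3}\log(h^{-1})}$ be the constant in \eqref{Carleman}, and let $m := \jb{x}^s$. Given $f \in L^2$, set
\begin{equation*}
u := (P - E - i\varepsilon)^{-1}m^{-1}f \in H^2, \qquad U := m^{-1}u \in H^2.
\end{equation*}

Pairing the equation for $u$ with $u$ gives
\begin{equation*}
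h^2\|\nabla u\|^2 + \int (V - E - i\varepsilon)|u|^2 = \int f\,\overline{U}.
\end{equation*}
As $V$ is real, the imaginary part yields $\varepsilon\|u\|^2 \le \|f\|\|U\|$. The real part, multiplied by $\varepsilon < 1$, then yields $\varepsilon h^2\|\nabla u\|^2 \le C\|f\|\|U\|$. Moreover $|(P-E)u| \le m^{-1}|f| + \varepsilon|u|$ and $m^{-1}|\nabla u| \le |\nabla U| + |U|$. So Lemma \ref{Carleman lemma} implies
\begin{equation} \label{L2 bound}
\|U\|^2 \le CK\big(\|f\|\|U\|_{H^1} + \varepsilon\|u\|_{H^1}^2\big) \le CKh^{-2}\|f\|\|U\|_{H^2}.
\end{equation}

Written in terms of $U$, the equation reads
\begin{equation*}
\Delta U = h^{-2}\big((V - E - i\varepsilon)U - m^{-2}f\big) - 2m^{-1}\nabla m\cdot\nabla U - m^{-1}(\Delta m)U.
\end{equation*}
The coefficients $m^{-1}\nabla m$ and $m^{-1}\Delta m$ are bounded. Using $\|\nabla U\|^2 \le \|U\|\|\Delta U\|$ to absorb the gradient term, we find
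\begin{equation*}
\|U\|_{H^2} \le C\big(\|U\| + \|\Delta U\|\big) \le Ch^{-2}\big(\|U\| + \|f\|\big).
\end{equation*}
Square this and insert \eqref{L2 bound}:
\begin{equation*}
\|U\|_{H^2}^2 \le CKh^{-6}\|f\|\|U\|_{H^2} + Ch^{-4}\|f\|^2.
\end{equation*}
Hence $\|U\|_{H^2} \le CKh^{-6}\|f\|$, which is \eqref{main} after enlarging the constant in the exponent.
\end{proof}

\begin{remark*}
We compare \eqref{main} with the form displayed in \cite{sh20}, where the weight is $(1+|x|)^{-s}$ (and $-E$ is omitted by a misprint). The ratio $\jb{x}^s(1+|x|)^{-s}$ is bounded and Lipschitz, and its second derivatives are $O(1+|x|^{-1})$ for $x \ne 0$. Multiplication by it is thus bounded on $L^2$ and $H^1$ and, by Hardy's inequality, on $H^2$ if $n \ge 3$. So for $n \ge 3$, \eqref{main} holds verbatim with $(1+|x|)^{-s}$.

If $n \le 2$, then $(1+|x|)^{-s}u \notin H^2$ for any $u \in C_0^\infty(\R^n)$ with $u(0) \ne 0$. The left weight must then be smoothed, as it is in \cite[Section 4]{sh20} and in \eqref{main}, or be placed outside the derivatives. The second version also follows from \eqref{main}, because $\sum_{|\alpha| \le 2}\|(1+|x|)^{-s}\partial^\alpha u\| \le C\|\jb{x}^{-s}u\|_{H^2}$.
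\end{remark*}

\end{document}
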